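\documentclass[11pt]{article}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{defremark}[theorem]{Definition and Remark}
\newtheorem{adhoc}[theorem]{}
\newtheorem*{introexample}{Example}

\numberwithin{equation}{section}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\cT}{\mathcal{T}_d}
\newcommand{\cPchi}{\mathcal{P}^{(\chi)}}
\newcommand{\cPchip}{\mathcal{P}^{(\chi')}}
\newcommand{\phivac}{\varphi_{\mathrm{vac}}}
\newcommand{\xivac}{\xi_{\mathrm{vac}}}

\begin{document}

\begin{center}
{\bf\Large A short proof of the cumulant formula for}

\vspace{6pt}

{\bf\Large left-right canonical operators}
\end{center}
\begin{center}
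Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
Mastnak and Nica showed that the $(\ell,r)$-cumulants of left and right
canonical operators on the full Fock space are coefficients of the symbols
of these operators. We give a short, self-contained proof of their theorem
by strengthening it. If the last argument of the cumulant is replaced by an
arbitrary operator $T$, then the cumulant is a single coordinate of the
vector obtained by applying $T$ to the vacuum. This statement follows by
an induction in which the last two arguments are multiplied together.
\end{abstract}

\section{Introduction}

In this paper we give a new proof of the main theorem of Mastnak and Nica
\cite{MN2015}, which computes the cumulants of a basic operator model in
Voiculescu's bi-free probability \cite{V2014}. We first recall the
statement, and then describe the argument and its relation to earlier work.

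\subsection{Canonical operators and $(\ell,r)$-cumulants}

Let $e_1,\ldots,e_d$ be an orthonormal basis of $\bC^d$, and let
\[
\cT=\bC\xivac\oplus\bigoplus_{p\geq 1}(\bC^d)^{\otimes p}
\]
be the full Fock space. The unit vector $\xivac$ is treated as the empty
tensor, so $\xivac\otimes\eta=\eta\otimes\xivac=\eta$. Inner products are
linear in the first variable, and $B(\cT)$ carries the state
$\phivac(T)=\langle T\xivac,\xivac\rangle$. The creation operators are
$L_i\eta=e_i\otimes\eta$ and $R_i\eta=\eta\otimes e_i$.

Fix two polynomials in non-commuting variables,
$f=\sum\alpha_{(j_1,\ldots,j_p)}z_{j_1}\cdots z_{j_p}$ and
$g=\sum\beta_{(j_1,\ldots,j_p)}z_{j_1}\cdots z_{j_p}$, where the sums run
over $p\geq 1$ and $1\leq j_1,\ldots,j_p\leq d$. The left and right
{\em canonical operators} with symbols $f$ and $g$ are, for
$1\leq i\leq d$,
\begin{equation}\label{eqn:canonical}
\begin{aligned}
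C_{i;\ell}=A_i&:=L_i^*\Bigl(I+\sum\alpha_{(j_1,\ldots,j_p)}
   L_{j_p}\cdots L_{j_1}\Bigr),\\
C_{i;r}=B_i&:=R_i^*\Bigl(I+\sum\beta_{(j_1,\ldots,j_p)}
   R_{j_p}\cdots R_{j_1}\Bigr).
\end{aligned}
\end{equation}

Write $[n]=\{1,\ldots,n\}$ and $[0]=\emptyset$. Each
$\chi\in\{\ell,r\}^n$ determines a set $\cPchi(n)$ of partitions of $[n]$,
recalled in Definition \ref{def:deque}, which contains the one-block
partition $1_n$. The {\em $(\ell,r)$-cumulants} $\kappa_\chi$, also called
bi-free cumulants, are defined recursively by
\begin{equation}\label{eqn:mc}
\phivac(a_1\cdots a_n)=\sum_{\pi\in\cPchi(n)}\ \prod_{V\in\pi}
\kappa_{\chi|V}\bigl((a_1,\ldots,a_n)|V\bigr),
\qquad a_1,\ldots,a_n\in B(\cT).
\end{equation}
Here ``$|V$'' keeps the entries whose positions are in $V$, in their
original order.

\subsection{The theorem of Mastnak and Nica}

For $\chi=(h_1,\ldots,h_n)\in\{\ell,r\}^n$, let
$m_\ell(1)<\cdots<m_\ell(u)$ be the positions of the letter $\ell$, and let
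$m_r(1)<\cdots<m_r(v)$ be those of the letter $r$.

\begin{maintheorem}[{\cite[Section 1.4]{MN2015}}]
For all $n\geq 1$, $\chi=(h_1,\ldots,h_n)\in\{\ell,r\}^n$ and
$i_1,\ldots,i_n\in[d]$,
\begin{equation}\label{eqn:main}
\kappa_\chi(C_{i_1;h_1},\ldots,C_{i_n;h_n})=
\begin{cases}
\alpha_{(i_{m_r(v)},\ldots,i_{m_r(1)},i_{m_\ell(1)},\ldots,i_{m_\ell(u)})}
 &\text{if } h_n=\ell,\\[4pt]
\beta_{(i_{m_\ell(u)},\ldots,i_{m_\ell(1)},i_{m_r(1)},\ldots,i_{m_r(v)})}
 &\text{if } h_n=r.
\end{cases}
\end{equation}
\end{maintheorem}

We will obtain this from Theorem \ref{thm:last}, in which the last argument
is an arbitrary $T\in B(\cT)$ and the cumulant is a coordinate of
$T\xivac$.

\begin{introexample}
For $\chi=(\ell,r,\ell,r)$, Theorem \ref{thm:last} says that
\[
\kappa_\chi(A_{i_1},B_{i_2},A_{i_3},T)
=\langle T\xivac,\ e_{i_3}\otimes e_{i_1}\otimes e_{i_2}\rangle .
\]
The choice $T=B_{i_4}$ gives $\beta_{(i_3,i_1,i_2,i_4)}$, in agreement with
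(\ref{eqn:main}).
\end{introexample}

The benefit of an arbitrary $T$ is that it can absorb its neighbour. For
canonical operators $C_1,\ldots,C_n$, the product $C_1\cdots C_nT$ can be
read as $C_1\cdots C_{n-1}(C_nT)$, which has the same form and one factor
fewer. The two resulting expansions (\ref{eqn:mc}) are related by cutting
one block in two (Lemma \ref{lemma:partitions}). The coordinates of
$C_nT\xivac$ and $T\xivac$ are related by cutting one tensor in two
(Lemma \ref{lemma:operators}). The cuts are the same, and this gives the
induction step.

\subsection{Relation to earlier work}

The one-sided case of the theorem goes back to Voiculescu \cite{V1986} for
$d=1$ and to Nica \cite{N1996} for general $d$. The only earlier proof of
the two-sided theorem that we know is the one in \cite{MN2015}. It expands
a product of canonical operators into terms indexed by Lukasiewicz paths,
and evaluates the adjoint of each term by following a double-ended queue.
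It then needs a time-reversal symmetry of the sets $\cPchi(n)$, which is
derived from a bijection with non-crossing partitions built out of
auxiliary ``standings partitions''. Charlesworth, Nelson and Skoufranis
\cite[Section 6]{CNS2015a} later used bi-non-crossing diagrams to construct
a Fock space model for an arbitrary two-faced family; their operators are
different from those in (\ref{eqn:canonical}).

The present proof applies just one canonical operator to one vector. It
uses no paths, standings partitions or time reversal, and it does not
assume the one-sided case.

Several ingredients have precedents. Proposition \ref{prop:nc} is the main
result of \cite[Section 4]{MN2015}, and we include a short direct proof.
Lemma \ref{lemma:partitions} is the combinatorial fact behind the known
formula for a cumulant having a product of two elements as an argument;
see \cite{S1994,KS2000} for free cumulants and
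\cite[Theorem 9.1.5]{CNS2015b} for bi-free ones. Bi-free cumulants with an
arbitrary vector in the last place are used to define conjugate variables
in \cite[Section 2]{CS2020}, where it is also noted that the last letter of
$\chi$ is immaterial. Lemma \ref{lemma:operators} resembles, in transposed
form, the recursion for Anshelevich's free Appell polynomials \cite{A2004}.
What we add is the formula of Theorem \ref{thm:last} and its use as an
induction hypothesis. None of the cited results is assumed below.

\subsection{Organization of the paper}

Section 2 recalls the definition of $\cPchi(n)$ and puts it in terms of
non-crossing partitions. Section 3 describes the passage from $n$ points to
$n+1$ points. Section 4 contains the induction and the proof of
(\ref{eqn:main}).

\section{Background on the partitions $\cPchi(n)$}

In this section we fix $\chi=(h_1,\ldots,h_n)\in\{\ell,r\}^n$. The words
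``$h_k$-end'' and ``$h_k$-side'' refer to the left if $h_k=\ell$, and to
the right if $h_k=r$.

\begin{definition}\label{def:deque}
{\em [Output-time partitions, \cite[Section 3]{MN2015}.]}

\noindent
A {\em deque} (double-ended queue) is a line of balls which is accessible
at both ends. A {\em scenario} for $\chi$ consists of $n$ moves, and starts
and finishes with an empty deque. At time $k$ a possibly empty batch of new
balls is added at the $h_k$-end, and then the ball at that end (there must
be one) is removed. The {\em output-time partition} of the scenario puts
two times in the same block when the balls removed at those times arrived
in the same batch. The set of all partitions so obtained is $\cPchi(n)$.
\end{definition}

\begin{defremark}\label{def:crossing}
{\em [Crossings.]}

\noindent
Let $V,W$ be disjoint sets of points on a line. They {\em cross} if some
four points, read from left to right, belong alternately to the two sets.
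A partition is {\em non-crossing} if no two of its blocks cross. This
property is unchanged when the order of the points is reversed or
cyclically rotated.

Say that a point is {\em inside} $V$ if it lies between two points of $V$.
Directly from the definition:
\begin{itemize}
\item[(a)] if $V$ and $W$ cross, then $W$ has a point inside $V$;
\item[(b)] if $W$ has a point inside $V$ and a point not inside $V$, then
$V$ and $W$ cross.
\end{itemize}
\end{defremark}

\begin{defremark}\label{def:row}
{\em [Two arrangements of $[n]$.]}

$1^o$ The {\em row} of $\chi$ is made by writing down $1,2,\ldots,n$ in
turn, placing $k$ at the $h_k$-end of what is already written. The result
is
\begin{equation}\label{eqn:row}
m_\ell(u),\ldots,m_\ell(1),\ m_r(1),\ldots,m_r(v).
\end{equation}
Erasing the numbers outside a set $V$ leaves the row of $\chi|V$, up to
the increasing renumbering of $V$.

$2^o$ The {\em $\chi$-order} is the arrangement
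$m_\ell(1),\ldots,m_\ell(u),\ m_r(v),\ldots,m_r(1)$. It is characterized by
the rule
\begin{equation}\label{eqn:rule}
\text{if $j<k$, then $j$ stands on the $h_j$-side of $k$.}
\end{equation}
The $\chi$-order is a rotation of the reversed row, so the two
arrangements have the same non-crossing partitions.
\end{defremark}

Bi-non-crossing partitions are now usually defined as those which are
non-crossing in the $\chi$-order, as in \cite{CNS2015a}. A reader who
starts from that definition can skip the next proof.

\begin{proposition}\label{prop:nc}
A partition of $[n]$ belongs to $\cPchi(n)$ if and only if it is
non-crossing in the $\chi$-order, or equivalently in the row of $\chi$.
\end{proposition}

\begin{proof}
Here ``inside'' and ``cross'' refer to the $\chi$-order, while $<$ and
$\min$ have their usual meaning. By (\ref{eqn:rule}), a number smaller
than $\min V$ is never inside $V$.

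Given a scenario, name each ball by the time of its removal. The blocks
are then the non-empty batches. A batch $V$ arrives at time $\min V$,
because the move which adds it also removes one of its balls. If balls
$j<k$ are in the deque together, then $j$ stands on the $h_j$-side of $k$,
since it leaves by that end while $k$ is still present. So the deque is
always in $\chi$-order. Now let $V,W$ be blocks with $\min W<\min V$. A
point of $W$ either is smaller than $\min V$, or is in the deque when $V$
is added at one end. In neither case is it inside $V$, so $V$ and $W$ do
not cross.

Conversely, let $\pi$ be non-crossing. Add each block $V$ as a batch at
time $\min V$, with its balls named by the elements of $V$ in
$\chi$-order. We check, by induction on $k$, that the deque stays in
$\chi$-order and that ball $k$ is removed at time $k$. Suppose a block $V$
arrives at time $k$, and let $w$ be a ball already present, from a block
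$W$. Then $\min W<k<w$. Since $\min W$ is not inside $V$, neither is $w$,
by \ref{def:crossing}(b). Hence, in the $\chi$-order, all of $V$ is on the
same side of $w$ as $k$ is, namely the $h_k$-side. Adding $V$ therefore
keeps the deque in $\chi$-order. Whether or not a block has arrived, ball
$k$ is now present and has the smallest name. By (\ref{eqn:rule}) it is at
the $h_k$-end, and it is removed. We have obtained a scenario with
output-time partition $\pi$.
\end{proof}

\section{Adding one point to a partition}

\begin{definition}\label{def:cut}
{\em [Cuts.]}

\noindent
Consider the row of $(h_1,\ldots,h_n)$, which has $n$ at one end, and let
$U\subseteq[n-1]$. A {\em cut} of $U$ is a pair $(U',U'')$ obtained by
dividing $U$, as it stands in the row, into a left piece and a right
piece. Either piece may be empty, and $U'$ denotes the piece on the side
of $n$.

For instance, if the row is $3,1,2,4$ and $U=\{1,2,3\}$, then $U'$ is one
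of $\emptyset$, $\{2\}$, $\{1,2\}$, $\{1,2,3\}$, and $U''=U\setminus U'$.
\end{definition}

\begin{lemma}\label{lemma:partitions}
Let $n\geq 1$, $\chi\in\{\ell,r\}^{n+1}$ and $\chi'=\chi|[n]$. The
following procedure lists $\cPchi(n+1)$ without repetition. Choose
$\pi\in\cPchip(n)$, write its block containing $n$ as $U\cup\{n\}$ with
$U\subseteq[n-1]$, and replace this block by either
\begin{itemize}
\item[(i)] the block $U\cup\{n,n+1\}$, or
\item[(ii)] the two blocks $U'\cup\{n\}$ and $U''\cup\{n+1\}$, where
$(U',U'')$ is a cut of $U$.
\end{itemize}
\end{lemma}

\begin{proof}
If we allow all partitions $\pi$ of $[n]$ and all decompositions
$U=U'\sqcup U''$, then the procedure gives each partition $\rho$ of $[n+1]$
exactly once. By Proposition \ref{prop:nc}, it remains to decide when
$\rho$ is non-crossing in the row. After a rotation, if needed, $n$ and
$n+1$ are the two ends of the row.

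An end is not inside any set. So, by Remark \ref{def:crossing}, a block
containing an end crosses another block $V$ exactly when it has a point
inside $V$. Thus $\pi$ is non-crossing if and only if the unchanged blocks
do not cross each other and have no point of $U$ inside them. For $\rho$
we get the same conditions, together with one more in case (ii): no point
of $U'$ is inside $U''\cup\{n+1\}$. This last condition says that
$(U',U'')$ is a cut.
\end{proof}

\section{$(\ell,r)$-cumulants with an arbitrary last argument}

\begin{notation}\label{not:coordinates}
Let $n\geq 0$, $h_1,\ldots,h_n\in\{\ell,r\}$ and $i_1,\ldots,i_n\in[d]$.
We abbreviate $C_k=C_{i_k;h_k}$. For $U\subseteq[n]$, let $e_U$ be the
tensor product of the vectors $e_{i_k}$, $k\in U$, taken in the order of
the row of $(h_1,\ldots,h_n)$; in particular $e_\emptyset=\xivac$. Put
\[
\varphi_U(T):=\langle T\xivac,e_U\rangle,\qquad T\in B(\cT).
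\]
For $n\geq 1$ and $U\subseteq[n-1]$, the construction of the row gives
\begin{equation}\label{eqn:extend}
e_{U\cup\{n\}}=L_{i_n}e_U\ \text{ if } h_n=\ell,\qquad
e_{U\cup\{n\}}=R_{i_n}e_U\ \text{ if } h_n=r.
\end{equation}
\end{notation}

\begin{theorem}\label{thm:last}
For all $n\geq 0$, $\chi=(h_1,\ldots,h_{n+1})\in\{\ell,r\}^{n+1}$,
$i_1,\ldots,i_n\in[d]$ and $T\in B(\cT)$,
\begin{equation}\label{eqn:last}
\kappa_\chi(C_1,\ldots,C_n,T)=\varphi_{[n]}(T).
\end{equation}
\end{theorem}

The only property of the canonical operators needed for this theorem is
the following.

\begin{lemma}\label{lemma:operators}
For $n\geq 1$, $U\subseteq[n-1]$ and $T\in B(\cT)$,
\begin{equation}\label{eqn:cuts}
\varphi_U(C_nT)=\varphi_{U\cup\{n\}}(T)
+\sum_{(U',U'')}\varphi_{U'}(C_n)\,\varphi_{U''}(T),
\end{equation}
where the sum is over the cuts of $U$.
\end{lemma}

\begin{proof}
Since $L_i^*L_j=\delta_{ij}I$, the operator $A_i-L_i^*$ is a polynomial in
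$L_1,\ldots,L_d$. It therefore acts by tensoring on the left with its value
at $\xivac$, and that value is $A_i\xivac$. The same reasoning applies on
the right, so
\[
A_i\eta=L_i^*\eta+(A_i\xivac)\otimes\eta,\qquad
B_i\eta=R_i^*\eta+\eta\otimes(B_i\xivac).
\]
Use the formula for $C_n$ with $\eta=T\xivac$, and take the inner product
with $e_U$. The first term gives $\varphi_{U\cup\{n\}}(T)$, by
(\ref{eqn:extend}). The second gives a sum over the ways of dividing the
tensor $e_U$ into a left and a right piece, where the piece on the
$h_n$-side is paired with $C_n\xivac$ and the other with $T\xivac$. This is
the sum over cuts.
\end{proof}

\begin{adhoc}
{\bf Proof of Theorem \ref{thm:last}.}
We use induction on $n$. For $n=0$, both sides equal $\phivac(T)$. Let
$n\geq 1$, and assume the theorem for all cumulants with at most $n$
arguments.

Let $C_U$ stand for the list of the $C_k$, $k\in U$, in increasing order of
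$k$. We omit the subscripts of cumulants: $C_k$ carries the letter $h_k$,
the product $C_nT$ carries $h_n$, and $T$ carries $h_{n+1}$. Since rows are
compatible with restriction (Remark \ref{def:row}), the induction
hypothesis gives
\begin{equation}\label{eqn:ih}
\kappa(C_U,X)=\varphi_U(X)\qquad
\text{for all } U\subsetneq[n] \text{ and } X\in B(\cT),
\end{equation}
whichever letter $X$ carries.

Put $\chi'=\chi|[n]$. For $\pi\in\cPchip(n)$, let $U=U(\pi)$ be as in
Lemma \ref{lemma:partitions}, and let $w_\pi$ be the product of the
cumulants $\kappa(C_V)$ over the blocks $V\in\pi$ not containing $n$. Apply
(\ref{eqn:mc}) first to the $n$ factors $C_1,\ldots,C_{n-1},C_nT$, and then
to the $n+1$ factors $C_1,\ldots,C_n,T$. Grouping the second expansion by
Lemma \ref{lemma:partitions}, we get
\begin{align*}
\phivac(C_1\cdots C_nT)&=\sum_{\pi\in\cPchip(n)}w_\pi\,\kappa(C_U,C_nT),\\
\phivac(C_1\cdots C_nT)&=\sum_{\pi\in\cPchip(n)}w_\pi
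\Bigl(\kappa(C_U,C_n,T)
+\sum_{(U',U'')}\kappa(C_{U'},C_n)\,\kappa(C_{U''},T)\Bigr).
\end{align*}
By (\ref{eqn:ih}) and Lemma \ref{lemma:operators},
\[
\kappa(C_U,C_nT)-\sum_{(U',U'')}\kappa(C_{U'},C_n)\,\kappa(C_{U''},T)
=\varphi_{U\cup\{n\}}(T).
\]
Subtracting the first expansion from the second therefore leaves
\[
\sum_{\pi\in\cPchip(n)}w_\pi
\bigl(\kappa(C_U,C_n,T)-\varphi_{U\cup\{n\}}(T)\bigr)=0 .
\]
If $\pi\neq 1_n$, then $U\cup\{n\}\subsetneq[n]$ and the term vanishes by
(\ref{eqn:ih}). So the term for $\pi=1_n$ vanishes too. It has $w_\pi=1$
and $U=[n-1]$, which proves (\ref{eqn:last}).
\hfill$\blacksquare$
\end{adhoc}

\begin{adhoc}
{\bf Proof of the theorem of Mastnak and Nica.}
Theorem \ref{thm:last}, with $n-1$ in place of $n$ and with $T=C_n$, gives
\[
\kappa_\chi(C_1,\ldots,C_n)=\langle C_n\xivac,e_{[n-1]}\rangle .
\]
By (\ref{eqn:canonical}) and (\ref{eqn:extend}), the right-hand side equals
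\begin{align*}
&\Bigl\langle\xivac+\sum\alpha_{(j_1,\ldots,j_p)}\,
 e_{j_p}\otimes\cdots\otimes e_{j_1},\ e_{[n]}\Bigr\rangle
 &&\text{if } h_n=\ell,\\
&\Bigl\langle\xivac+\sum\beta_{(j_1,\ldots,j_p)}\,
 e_{j_1}\otimes\cdots\otimes e_{j_p},\ e_{[n]}\Bigr\rangle
 &&\text{if } h_n=r.
\end{align*}
The first expression is the coefficient $\alpha$ whose indices $i_k$ are
read along the row (\ref{eqn:row}) from right to left. The second is the
coefficient $\beta$ whose indices are read along the row from left to
right. These are the two cases of (\ref{eqn:main}).
\hfill$\blacksquare$
\end{adhoc}

\end{document}
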